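\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[The Tomas-Stein exponent by counting]{A counting proof of the
Tomas-Stein extension theorem for non-degenerate quadratic surfaces over
finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosevich and Koh obtained the Tomas-Stein extension estimate for
non-degenerate quadratic surfaces over finite fields from Weil's bound for
Kloosterman sums. We give a short self-contained proof of their theorem,
including the endpoint, with an absolute constant in all dimensions. Fourier
decay is replaced by a bound for the intersection of the surface with a
translate of itself, which follows from linear algebra. The only other tools
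are the Cauchy-Schwarz inequality and the orthogonality of characters.
\end{abstract}

\maketitle

\section{Introduction}
The Tomas-Stein theorem (\cite{To75}, \cite{Ste93}) says that the Fourier
extension operator of the unit sphere in $\mathbb R^d$ maps $L^2$ to $L^r$
for $r\ge\frac{2d+2}{d-1}$. Its proof starts from the decay of the Fourier
transform of the surface measure. Mockenhaupt and Tao (\cite{MT04}) carried
this method over to finite fields, and Iosevich and Koh (\cite{IK08}) applied
it to quadratic surfaces, where the decay comes from the Riemann hypothesis
for curves. The purpose of this note is to prove their theorem without
estimating any exponential sum.

We first fix the notation. Let $\F_q$ be a finite field of odd order $q$, let
$\chi$ be a non-trivial additive character of $\F_q$, and let $d\ge2$. The
orthogonality of characters gives Plancherel's identity
\begin{equation}\label{plancherel}
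\sum_{m\in\F_q^d}\Big|\sum_{x\in\F_q^d}\chi(-x\cdot m)g(x)\Big|^2
=q^d\sum_{x\in\F_q^d}|g(x)|^2
\end{equation}
for $g:\F_q^d\to\mathbb C$. A non-empty set $S\subset\F_q^d$, with $\#S$
elements, carries the uniform probability measure $d\sigma$. For
$f:S\to\mathbb C$ we put
\[
\widehat{fd\sigma}(m)=\frac1{\#S}\sum_{x\in S}\chi(-x\cdot m)f(x),\qquad
\|f\|_{L^2(S,d\sigma)}^2=\frac1{\#S}\sum_{x\in S}|f(x)|^2 .
\]
The variable $m$ ranges over $\F_q^d$ with counting measure $dm$.

Let $B$ be a non-degenerate symmetric bilinear form on $\F_q^d$, and write
$Q(x)=B(x,x)$. The symbol $\perp$ always refers to $B$. A
\emph{non-degenerate quadratic surface} is a set
\begin{equation}\label{surface}
S_j=\{x\in\F_q^d:Q(x)=j\},\qquad j\in\F_q\setminus\{0\}.
\end{equation}

\subsection{Extension estimates and statement of results}
Denote by $R^*(2\to r)$ the least constant for which
\[
\|\widehat{fd\sigma}\|_{L^r(\F_q^d,dm)}\le
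R^*(2\to r)\,\|f\|_{L^2(S_j,d\sigma)}
\]
for every $f:S_j\to\mathbb C$. Since $dm$ is counting measure,
\begin{equation}\label{monotone}
R^*(2\to r_1)\le R^*(2\to r_2)\quad\text{if}\quad r_1\ge r_2 .
\end{equation}
The following is Theorem 1 of \cite{IK08}, with an explicit constant.

\begin{theorem}\label{main}
For every surface \eqref{surface}, every $d\ge2$ and every
$r\ge\frac{2d+2}{d-1}$, we have
\[R^*(2\to r)\le5.\]
\end{theorem}

We also recover Theorem 2 of \cite{IK08}, which says more when $d=2$.

\begin{theorem}\label{four}
For every surface \eqref{surface} and every $d\ge2$, we have
\[R^*(2\to4)\le5.\]
\end{theorem}

In odd dimensions the range in Theorem \ref{main} cannot be enlarged for all
$j$ at once (see \cite{KPV21}). In even dimensions Pham and Xue (\cite{PX26})
recently reached the sharp range $r\ge\frac{2d+4}{d}$, using bounds for
automorphic Hecke operators in addition to Weil's bound. We do not address
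that range, nor the estimates in \cite{IK08} for sets of restricted size.

The proof of Theorem \ref{main} in \cite{IK08} diagonalizes $Q$ and uses
Gauss sums to express $\widehat{d\sigma}$ as a Sali\'e sum for odd $d$ and a
Kloosterman sum for even $d$. Sali\'e sums can be evaluated by elementary
means, but the Kloosterman sum requires Weil's theorem (\cite{We48}). The
resulting bound $|\widehat{d\sigma}(m)|\le Cq^{-(d-1)/2}$, $m\neq0$, is then
inserted into an interpolation lemma from \cite{MT04}. Lewko
(\cite[Section 2]{Le15}) reproves that lemma by splitting a function at one
height, but the decay remains a hypothesis. Fraser and Rakhmonov
(\cite{FR25}) assume only an $L^p$ average of the decay. For $2<p<\infty$,
however, even square-root cancellation gives through their theorem just
$r\ge2+\frac{4(p-1)}{(p-2)(d-1)}$, which falls short of Theorem \ref{main}.

The proof below neither uses nor yields the pointwise decay. One more
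application of the Cauchy-Schwarz inequality in the usual $TT^*$ argument
replaces the kernel $\widehat{d\sigma}$ by $|\widehat{d\sigma}|^2$. The
Fourier coefficients of the new kernel count the points of
$S_j\cap(S_j+z)$, and a crude bound for these numbers is enough to reach the
endpoint. Gauss, Sali\'e and Kloosterman sums, diagonalization and
interpolation are all dispensed with, and the parity of $d$ plays no role.

Several of the devices are borrowed. Separating the diagonal of the $TT^*$
kernel comes from \cite{MT04}, and we split at one height as in \cite{Le15}.
Bounding a weighted $TT^*$ operator by its Hilbert-Schmidt norm is familiar
from the work of Frank and Sabin (\cite{FS17}). Chen (\cite{Ch14}) derived
Euclidean restriction estimates from convolution powers of a measure. The
exact size of $S_j\cap(S_j+z)$ can be found with character sums (see
\cite[Chapter 6]{LN97} and \cite[Section 3]{Ro26}); we use instead a moment
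identity and a dilation, in the manner of Kloosterman (\cite{Kl26}). The
argument for $d=2$ is that of \cite{IK08} and \cite{MT04}. What we have not
found in the literature is the passage from the intersection bound to the
Tomas-Stein endpoint, carried out in Section \ref{sec:ts}.

\subsection{Outline of the note}
Section \ref{sec:count} contains the point counts. Section \ref{sec:ts}
proves a weighted inequality and deduces Theorem \ref{main} for $d\ge3$.
Section \ref{sec:four} treats $d=2$ and completes the proofs of both
theorems. No result quoted above is used in the proofs.

\section{Counting points on quadratic surfaces and consequences}
\label{sec:count}
All the counts we need come from the following lemma on the values of $Q$
on a subspace.

\begin{lemma}\label{values}
Let $V$ be a subspace of $\F_q^d$, let $V_0=V\cap V^\perp$, and let
$n_V(c)=\#\{v\in V:Q(v)=c\}$. Then
\[
\Big(n_V(c)-\frac{\#V}q\Big)^2\le
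\begin{cases}
\#V\,\#V_0&\text{for every }c\in\F_q,\\[2pt]
2q^{-1}\,\#V\,\#V_0&\text{for }c\ne0.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $Q(x)-Q(y)=B(x+y,x-y)$, and $(x,y)\mapsto(x+y,x-y)$ is a bijection of
$V\times V$ because $q$ is odd. Hence
\[
\sum_{c\in\F_q}n_V(c)^2=\#\{(a,b)\in V\times V:B(a,b)=0\}
=\#V_0\,\#V+(\#V-\#V_0)\frac{\#V}q .
\]
Since $\sum_cn_V(c)=\#V$, this says that
\[
\sum_{c\in\F_q}\Big(n_V(c)-\frac{\#V}q\Big)^2=\frac{q-1}q\,\#V\,\#V_0,
\]
and the first bound follows. The dilation $v\mapsto tv$ shows that
$n_V(t^2c)=n_V(c)$ for $t\neq0$. Thus, if $c\ne0$, the term belonging to $c$
occurs at least $\frac{q-1}2$ times in the sum. This gives the second bound.
\end{proof}

Taking $V=\F_q^d$ and $c=j$, and recalling that $q\ge3$, we obtain the size
of the surface.

\begin{corollary}\label{size}
We have $|\#S_j-q^{d-1}|\le\sqrt2\,q^{\frac{d-1}2}$. In particular,
$\#S_j\ge q/6$ if $d=2$, and $\#S_j\ge q^{d-1}/2$ if $d\ge3$.
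\end{corollary}

For a set $S\subset\F_q^d$ and $z\in\F_q^d$, write
\[
N(z)=\#\{(x,y)\in S\times S:x-y=z\}.
\]
The mean value of $N$ is $q^{-d}(\#S)^2$. The next lemma takes the place of
Fourier decay.

\begin{lemma}\label{key}
Let $S=S_j$ and $z\ne0$. Then
\[
N(z)\le q^{-d}(\#S_j)^2+3q^{\frac{d-1}2}.
\]
If $d=2$, then also $N(z)\le2$.
\end{lemma}

\subsection{Proof of Lemma \ref{key}}
Write a pair with difference $z$ as $x=v+z/2$, $y=v-z/2$. The equations
$Q(x)=Q(y)=j$ become $B(v,z)=0$ and $Q(v)=j-Q(z)/4$. Therefore
\[
N(z)=n_V(c),\quad\text{where}\quad V=z^\perp,\quad c=j-Q(z)/4 .
\]
Here $\#V=q^{d-1}$ and $V^\perp=\F_qz$. If $Q(z)\ne0$, then $\#V_0=1$ and we
use the first bound of Lemma \ref{values}. If $Q(z)=0$, then $\#V_0=q$, but
now $c=j\ne0$ and the second bound applies. In both cases
\[
N(z)\le q^{d-2}+\sqrt2\,q^{\frac{d-1}2}.
\]
By Corollary \ref{size} and the inequality $2\sqrt2\le q$,
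\[
q^{-d}(\#S_j)^2\ge q^{d-2}-2\sqrt2\,q^{\frac{d-3}2}
\ge q^{d-2}-q^{\frac{d-1}2},
\]
and the first assertion follows.

If $d=2$, then $V$ is a line. If $Q(z)\neq0$, then $V_0=\{0\}$, so $Q$ does
not vanish identically on $V$ and takes each value there at most twice. If
$Q(z)=0$, then $V=\F_qz$ and $Q$ vanishes on $V$, while $c\ne0$. Hence
$N(z)=0$ in this case. \qed

\section{Proof of the Tomas-Stein estimate for $d\ge3$
(Theorem \ref{main})}\label{sec:ts}
We begin with a weighted inequality that holds for an arbitrary set.

\begin{lemma}\label{weighted}
Let $S\subset\F_q^d$ be non-empty, and let $D\ge0$ be such that
$N(z)\le q^{-d}(\#S)^2+D$ for all $z\ne0$. Let $w:\F_q^d\to[0,\infty)$ vanish
outside a set $E$. If $\|f\|_{L^2(S,d\sigma)}=1$, then
\[
\sum_mw(m)|\widehat{fd\sigma}(m)|^2\le\max_m w(m)+
\Big(\frac{\#E}{\#S}+\frac{q^dD}{(\#S)^2}\Big)^{\frac12}
\Big(\sum_mw(m)^2\Big)^{\frac12}.
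\]
\end{lemma}

\begin{proof}
Put $u=\widehat{fd\sigma}$ and $X=\sum_mw(m)|u(m)|^2$. We may assume that
$X>0$. By the definition of $u$,
\[
X=\frac1{\#S}\sum_{x\in S}f(x)\sum_mw(m)\overline{u(m)}\chi(-x\cdot m).
\]
Applying the Cauchy-Schwarz inequality in $x$ and expanding the square, we get
\[
X^2\le\sum_{m,m'}w(m)w(m')\,\overline{u(m)}u(m')\,\widehat{d\sigma}(m-m').
\]
Since $\widehat{d\sigma}(0)=1$, the terms with $m=m'$ contribute at most
$X\max w$. By the Cauchy-Schwarz inequality with the weights $w(m)w(m')$, the
other terms contribute at most $XH^{1/2}$, where
\[
H=\sum_{m\ne m'}w(m)w(m')\,|\widehat{d\sigma}(m-m')|^2 .
\]
Thus
\begin{equation}\label{XH}
X\le\max w+H^{\frac12}.
\end{equation}

It remains to bound $H$. Let $\delta_0$ be the characteristic function of the
origin. The kernel $|\widehat{d\sigma}|^2-\delta_0$ vanishes at the origin,
and by orthogonality
\[
|\widehat{d\sigma}(m)|^2-\delta_0(m)
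=\sum_{z\in\F_q^d}\Big(\frac{N(z)}{(\#S)^2}-\frac1{q^d}\Big)\chi(-z\cdot m).
\]
Consequently
\[
H=\sum_{z\in\F_q^d}\Big(\frac{N(z)}{(\#S)^2}-\frac1{q^d}\Big)
\Big|\sum_mw(m)\chi(-z\cdot m)\Big|^2 .
\]
For $z=0$ we use $N(0)=\#S$. For $z\ne0$ we use the hypothesis and then
\eqref{plancherel}. This gives
\[
H\le\frac1{\#S}\Big(\sum_mw(m)\Big)^2+\frac{q^dD}{(\#S)^2}\sum_mw(m)^2 .
\]
Since $(\sum w)^2\le\#E\sum w^2$, the lemma follows from \eqref{XH}.
\end{proof}

We now prove Theorem \ref{main} for $d\ge3$. By \eqref{monotone} we may take
$r=\frac{2d+2}{d-1}$, so that $2<r\le4$. Let $\|f\|_{L^2(S_j,d\sigma)}=1$ and
$u=\widehat{fd\sigma}$. The Cauchy-Schwarz inequality gives $|u|\le1$, while
\eqref{plancherel} and Corollary \ref{size} give
\begin{equation}\label{ltwo}
\sum_m|u(m)|^2=\frac{q^d}{\#S_j}\le2q .
\end{equation}
Set
\[
\lambda=q^{-\frac{d-1}4},\qquad E=\{m:|u(m)|>\lambda\},\qquad
X=\sum_{m\in E}|u(m)|^r .
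\]
Note that $\lambda^{r-2}=q^{-1}$ and $\lambda^{r-4}=q^{\frac{d-3}2}$. From
\eqref{ltwo} we obtain
\begin{equation}\label{small}
\sum_{m\notin E}|u(m)|^r\le2q\lambda^{r-2}=2
\qquad\text{and}\qquad
\#E\le2q\lambda^{-2}=2q^{\frac{d+1}2}.
\end{equation}

To bound $X$, apply Lemma \ref{weighted} with $w=|u|^{r-2}$ on $E$ and $w=0$
elsewhere. Then $\sum w|u|^2=X$ and $\max w\le1$. Because $r\le4$,
\[
\sum_mw(m)^2=\sum_{m\in E}|u(m)|^{r-4}|u(m)|^r\le q^{\frac{d-3}2}X .
\]
Lemma \ref{key} allows us to take $D=3q^{\frac{d-1}2}$. By \eqref{small} and
Corollary \ref{size},
\[
\frac{\#E}{\#S_j}+\frac{q^dD}{(\#S_j)^2}
\le4q^{\frac{3-d}2}+12q^{\frac{3-d}2}=16q^{\frac{3-d}2}.
\]
The powers of $q$ cancel, and Lemma \ref{weighted} yields
\[
X\le1+4\sqrt X\le9+\tfrac12X .
\]
Hence $X\le18$. Together with \eqref{small}, this shows that
$\sum_m|u(m)|^r\le20<5^r$, as required. \qed

\section{The $L^2\to L^4$ estimate (Theorem \ref{four}) and the case $d=2$}
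\label{sec:four}
If $d\ge3$, then $\frac{2d+2}{d-1}\le4$, so Theorem \ref{four} is contained
in what we have just proved. Let $d=2$ and $\|f\|_{L^2(S_j,d\sigma)}=1$. Then
\[
|\widehat{fd\sigma}(m)|^2=\frac1{(\#S_j)^2}\sum_zF(z)\chi(-z\cdot m),
\quad\text{where}\quad
F(z)=\sum_{\substack{x,y\in S_j\\x-y=z}}f(x)\overline{f(y)} .
\]
We have $F(0)=\#S_j$. For $z\ne0$ the sum $F(z)$ has at most two terms by
Lemma \ref{key}, so
\[
\sum_{z\ne0}|F(z)|^2\le2\sum_{x,y\in S_j}|f(x)|^2|f(y)|^2=2(\#S_j)^2 .
\]
It now follows from \eqref{plancherel} and Corollary \ref{size} that
\[
\sum_m|\widehat{fd\sigma}(m)|^4=\frac{q^2}{(\#S_j)^4}\sum_z|F(z)|^2
\le\frac{3q^2}{(\#S_j)^2}\le108<5^4 .
\]
This proves Theorem \ref{four}. By \eqref{monotone} it also proves the
remaining case of Theorem \ref{main}, namely $d=2$ and $r\ge6$. \qed

\end{document}
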